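\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\imm}{Imm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem{question}[thm]{Question}

\title{Kazhdan-Lusztig Immanants in the Span of $\%$-Immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
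\maketitle

\begin{abstract}
We determine which Kazhdan-Lusztig immanants are linear combinations of \%-immanants: they are those indexed by permutations avoiding an explicit list of nineteen patterns. This removes the $321$-avoidance hypothesis from a theorem of Lu, Ren, Shen and Wang. Up to sign, each such immanant is a sum of \%-immanants, and the sharp bound on the number of summands is a Fibonacci number. The expansion comes from a cancellation-free formula for all of the Kazhdan-Lusztig polynomials involved, as a sum over the independent sets of a graph of $3412$-patterns.
\end{abstract}

\tableofcontents

\section{Introduction}

An immanant is a linear combination of the monomials $x_\sigma=x_{1,\sigma(1)}\cdots x_{n,\sigma(n)}$, for $\sigma\in\fkS_n$. This paper compares two families of them.

The first consists of the Kazhdan-Lusztig immanants of Rhoades and Skandera \cite{RS},
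\begin{equation}\label{eq:imm}
\imm_w=\sgn(w)\sum_{\sigma\in\fkS_n}\sgn(\sigma)\,P_{w_0\sigma,\,w_0w}(1)\,x_\sigma\qquad(w\in\fkS_n).
\end{equation}
Here $w_0$ is the longest permutation and $P_{u,v}(q)$ is the Kazhdan-Lusztig polynomial, which is zero unless $u\le v$ in Bruhat order. When $w$ avoids $321$, $\imm_w$ is a Temperley-Lieb immanant \cite{RS}. The second family consists of determinants with zeros in two opposite corners.

\begin{definition}[\cite{LRSW}]
Let $\lambda/\mu$ be a skew shape in the $n\times n$ square. Its \textbf{\%-immanant} is $\imm^\%_{\lambda/\mu}=\sum\sgn(\sigma)x_\sigma$, summed over the $\sigma\in\fkS_n$ with $\mu_i<\sigma(i)\le\lambda_i$ for all $i$.
\end{definition}

Chepuri and Sherman-Bennett \cite{CSB} showed that $\sgn(w)\imm_w$ is a single \%-immanant if $w$ avoids $1324$ and $2143$. Lu, Ren, Shen and Wang \cite{LRSW} treated the $321$-avoiding $w$. They proved that in this case $\imm_w$ lies in the span of the \%-immanants exactly when $w$ avoids $1324$, $24153$, $31524$, $231564$ and $312645$, and that two summands then suffice. Their earlier report \cite{REU} records partial progress for general $w$, and \cite{LRSW} announces a sequel, which we have not seen. To our knowledge, the following question has remained open.

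\begin{question}
For which permutations $w$ does $\imm_w$ lie in the span of the \%-immanants?
\end{question}

We answer it in full. Let $\Phi_1=\Phi_2=1$, $\Phi_3=2,\dots$ be the Fibonacci numbers.

\begin{Thm}
For $n\ge2$ and any $w\in\fkS_n$, the following are equivalent.
\begin{enumerate}
\item $\imm_w$ is a linear combination of \%-immanants.
\item $\sgn(w)\imm_w$ is a sum of at most $\Phi_{n-1}$ \%-immanants.
\item $w$ avoids the nineteen patterns
\begin{gather*}
1324,\ 24153,\ 31524,\ 426153,\\
231564,\ 312645,\ 231654,\ 312654,\ 321564,\ 321645,\ 321654,\ 216453,\ 423165,\\
2147653,\ 2173654,\ 4325176,\ 5321476,\ 21387654,\ 54321687.
\end{gather*}
\end{enumerate}
For every $n$, the bound in statement 2 is best possible.
\end{Thm}

Exactly five of these patterns avoid $321$, and they are the five found in \cite{LRSW}. The necessity of the first four patterns follows quickly from work of Sj\"ostrand \cite{Sj}, and we do not claim it as new.

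The summands in statement 2 are explicit. They come from a formula for $P_{u,w_0w}(q)$, valid for all $u$ and all $w$ as in statement 3 (Theorem \ref{thm:formula}). This formula contains Brenti and Simion's evaluation of $P_{e,34\cdots n12}$ as a $q$-Fibonacci number \cite{BS}, and it overlaps with formulas of Billey and Warrington \cite{BW}, Caselli \cite{Ca} and Woo \cite{Wo}. Its proof sums over an auxiliary subspace and then removes the extra terms, a method we take from Polo \cite{Po} and Cortez \cite{Co}.

Section 2 collects notation and the known results that we use. Section 3 describes the permutations avoiding our patterns. In section 4 we compute their Kazhdan-Lusztig polynomials and deduce the expansion into \%-immanants. In section 5 we show that statement 1 is inherited by patterns, rule out the nineteen patterns, and finish the proof. Technical lemmas are proved at the end of the section in which they are stated.

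\section{Preliminaries}

\subsection{Permutations}

Write $[i]=\{1,\dots,i\}$ and $(i)_q=1+q+\dots+q^{i-1}$, so that $(0)_q=0$. For $u\in\fkS_n$, let $\ell(u)$ be the number of inversions and $\co(u)=\binom n2-\ell(u)$ the number of non-inversions. The identity is $e$. The \textbf{points} of $u$ are the pairs $X=(i,u(i))$, with position $\pos X=i$ and value $\val X=u(i)$. The words left and right refer to positions, and above and below refer to values. A point \textbf{dominates} the points that lie to its right and below it.

In view of \eqref{eq:imm}, we work with $v=w_0w$. Call $v$ \textbf{tame} if $w_0v$ satisfies statement 3 of the main theorem, that is, if $v$ avoids
\begin{equation}\label{eq:list}
\begin{gathered}
\{4231\},\quad\{35142,\ 42513\},\quad\{351624\},\\
\{456123\},\quad\{456213,\ 546123,\ 456132,\ 465123\},\quad\{546213,\ 465132\},\\
\{354612,\ 561324\},\quad\{4563712,\ 3567412,\ 6741235,\ 6715234\},\\
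\{45678312,\ 78612345\}.
\end{gathered}
\end{equation}
The braces show the nine orbits under the symmetries $u\mapsto u^{-1}$ and $u\mapsto u^*=w_0u^{-1}w_0$. Both symmetries therefore preserve tameness. They also preserve Bruhat order and Kazhdan-Lusztig polynomials.

\begin{definition}
Let $\br ij$ be the function on $\fkS_n$ whose value at $u$ is $1$ if one of the sets $u([i])$ and $[j]$ contains the other, and $0$ otherwise.
\end{definition}

For $i\le j$, we have $\br ij(w_0\sigma)=1$ exactly when the matrix of $\sigma$ is zero on the upper-left $i\times(n-j)$ rectangle. For $i\ge j$, the same holds with the lower-right $(n-i)\times j$ rectangle. These rectangles miss the antidiagonal, so removing any number of them leaves a skew shape. Thus
\begin{equation}\label{eq:percent}
\sum_\sigma\sgn(\sigma)\,z(w_0\sigma)\,x_\sigma\ \text{ is a \%-immanant whenever $z$ is a product of functions $\br ij$.}
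\end{equation}

\subsection{Kazhdan-Lusztig Polynomials}

We use the following known facts.

\begin{enumerate}[(K1)]
\item The coefficients of $P_{u,v}$ are nonnegative \cite{KL2}, and $P_{u,v}(0)=1$ for $u\le v$. If $u\le u'$, then $P_{u,v}(1)\ge P_{u',v}(1)$ \cite{Ir}, \cite[Corollary 3.7]{BM}.
\item For $u\le v$, we have $P_{u,v}=1$ if and only if exactly $\ell(v)-\ell(u)$ transpositions $\tau$ satisfy $u<u\tau\le v$ \cite{De,LSe}. If $v$ avoids $3412$ and $4231$, this holds for all $u\le v$ \cite{LSa}.
\item Fix $v\in\fkS_n$ and a set of $p$ positions, and let $\phi(u)\in\fkS_p$ be the pattern of $u$ in these positions. There are integers $\alpha_y\ge0$, with $\alpha_{\phi(v)}=1$, such that
\[P_{u,v}(1)=\sum_{y\in\fkS_p}\alpha_yP_{\phi(u),y}(1)\]
for every $u$ that agrees with $v$ in all other positions. This identity is established by Billey and Braden in the proof of \cite[Theorem 4]{BB}.
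\end{enumerate}

Identify a function $f:\fkS_n\to\mathbb Q(q)$ with the element $\sum_uf(u)T_u$ of the Hecke algebra. The bar involution is the ring automorphism given by $\bar q=q^{-1}$ and $\overline{T_u}=T_{u^{-1}}^{-1}$. We say that $f$ is \textbf{self-dual of codimension $N$} if $\bar f=q^{N-\binom n2}f$. Multiplying such an $f$ by $q^i+q^{i+1}+\dots+q^j$ gives a self-dual function of codimension $N-i-j$.

Let $C_v$ be the function $u\mapsto P_{u,v}$. By definition \cite{KL}, it is self-dual of codimension $\co(v)$, and $2\deg P_{u,v}<\ell(v)-\ell(u)$ for $u<v$. We need a local form of the usual uniqueness statement.

\begin{lemma}\label{lem:unique}
Let $f$ be polynomial-valued, supported on $[e,v]$ and self-dual of codimension $\co(v)$, with $f(v)=1$. If $2\deg f(y)<\ell(v)-\ell(y)$ for all $y$ with $u\le y<v$, then $f(y)=P_{y,v}$ for all $y\ge u$.
\end{lemma}

As an example, let $0\le j<n$, and consider the permutation that ends in $j+1$ and is otherwise decreasing. By (K2), its function $C$ is $\br{n-1}j$. So $\br{n-1}j$ is self-dual of codimension $j$.

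\subsection{Flags}

Two complete flags $E,F$ in $\mathbb F_q^n$ have relative position $u$ if $\dim(F_i\cap E_j)=|u([i])\cap[j]|$ for all $i,j$. In this way we regard functions on $\fkS_n$ as functions of pairs $(E,F)$. For instance, $\br ij$ records whether one of $F_i$ and $E_j$ contains the other. Products of functions are pointwise unless written with $*$. The Hecke product is the convolution $(f*g)(E,F)=\sum_Gf(E,G)g(G,F)$ \cite{Iw}.

Fix $0<a\le b<n$ and put $m=b-a$. For $u\in\fkS_n$, let $u^-\in\fkS_b$ be obtained by deleting the values greater than $b$, and let $u^+\in\fkS_{n-a}$ be the pattern in the last $n-a$ positions. A function $f$ on $\fkS_b$ is also viewed as the function $f(u^-)$ on $\fkS_n$. In terms of flags, it is evaluated inside $E_b$.

\begin{lemma}\label{lem:glue}
Let $f$ be self-dual of codimension $N$ on $\fkS_b$.
\begin{enumerate}[(a)]
\item Suppose $f$ depends on the second flag only through $F_1,\dots,F_a$. Let $g$ be self-dual of codimension $N'$ on $\fkS_{n-a}$, and suppose $g$ depends on the first flag only through its members of dimension at least $m$. Then $u\mapsto\br ab(u)f(u^-)g(u^+)$ is self-dual of codimension $N+N'+a(n-b)$.

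In particular, $\br abf$ and $\br ab\br{n-1}bf$ are self-dual, of codimensions $N+a(n-b)$ and $N+a(n-b)+m$.
\item Suppose $a<b$, and $f=f(V)$ depends on the second flag only through $F_1,\dots,F_a$ and its hyperplane $V$. With $V$ ranging over hyperplanes of $E_b$, the functions
\[\br ab\sum_{F_a\subset V\subset F_{n-1}}f(V)\ \text{ on }\fkS_n\qquad\text{and}\qquad\sum_{V\supset F_a}f(V)\ \text{ on }\fkS_b\]
are self-dual, of codimensions $N+a(n-b)$ and $N-m+1$.
\end{enumerate}
\end{lemma}

\subsection{Proofs of Lemmas in Section 2}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Otherwise, take a maximal $y\ge u$ at which $f-C_v$ has a nonzero value $g$. Then $y<v$, and $y$ is maximal in the support of $f-C_v$. Comparing coefficients of $T_y$ in the self-duality relation gives $g(q)=q^{\ell(v)-\ell(y)}g(q^{-1})$. This contradicts $2\deg g<\ell(v)-\ell(y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
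Embed $\fkS_b$ and $\fkS_{n-a}$ in $\fkS_n$ as the permutations of the first $b$ and of the last $n-a$ letters. These embeddings respect the bar involution. A flag $G$ contributes to $(f*g)(E,F)$ only if $G_i=E_i$ for $i\ge b$ and $G_i=F_i$ for $i\le a$. So the sum is empty unless $F_a\subset E_b$, and then it runs over the complete flags of $E_b/F_a$.

In (a), the summand is constant, so $f*g$ is the stated function times $(1)_q\cdots(m)_q$. The codimension follows from $\binom b2+\binom{n-a}2-\binom m2=\binom n2-a(n-b)$. The two special cases are $g=1$ and $g=\br{n-a-1}m$.

In (b), take $g=\br{n-a-1}{m-1}$, which has codimension $m-1$. Then $f*g$ is the first function times $(1)_q\cdots(m-1)_q$. For the second function, make the same computation with $n=b$ and $g=1$.
\end{proof}

\section{The Structure of Tame Permutations}

\subsection{Corners and Squares}

Let $U_1,U_2,\dots$ be the left-to-right maxima of $v$, and let $L_1,L_2,\dots$ be its right-to-left minima. Both are listed as points, from left to right. Consecutive pairs $(U_i,U_{i+1})$ are \textbf{upper corners}, and consecutive pairs $(L_j,L_{j+1})$ are \textbf{lower corners}. Their coordinates are, respectively,
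\[(a,b)=(\pos U_{i+1}-1,\ \val U_i)\qquad\text{and}\qquad(d,c)=(\pos L_j,\ \val L_{j+1}-1).\]
Thus $v([a])\subset[b]$ and $[c]\subset v([d])$. Let $\chi_v$ be the indicator function of $[e,v]$.

\begin{thm}[Gasharov and Reiner \cite{GR}, Sj\"ostrand \cite{Sj}]\label{thm:hull}
If $v$ avoids $4231$, $35142$, $42513$ and $351624$, then $\chi_v=\prod\br ab\prod\br dc$, where the products run over the upper and lower corners of $v$.
\end{thm}

\begin{definition}
A pair $t=(i,j)$ is a \textbf{square} of $v$ if $U_iU_{i+1}L_jL_{j+1}$ is an occurrence of $3412$. We write $(a_t,b_t)$ and $(d_t,c_t)$ for the coordinates of its two corners. Its \textbf{interior} $M_t$ is the set of points $X$ with $a_t+1<\pos X<d_t$ and $c_t+1<\val X<b_t$.

A \textbf{$U$-step} is a pair of squares $(i,j)\to(i+1,j)$, and an \textbf{$L$-step} is a pair of squares $(i,j)\to(i,j+1)$. A \textbf{run} is a maximal sequence of consecutive steps of one kind. The graph $G(v)$ has the squares as vertices and the steps as edges.
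\end{definition}

Inversion exchanges $U$ with $L$, $a$ with $c$, and $b$ with $d$. The symmetry $v\mapsto v^*$ keeps the kind of each step, reverses its direction, and replaces $(a,b,c,d)$ by $(n-b,n-a,n-d,n-c)$.

For the rest of this section $v$ is tame. If $(i,j')$ and $(i',j)$ were squares with $i<i'$ and $j<j'$, then $U_iU_{i+1}U_{i+2}L_jL_{j+1}L_{j+2}$ would be a $456123$. So the squares form a chain in the componentwise order.

\begin{lemma}\label{lem:path}
For $n\ge4$, the graph $G(v)$ is isomorphic to an induced subgraph of the path on $n-3$ vertices.
\end{lemma}

A corner that lies in no square splits $v$ in two, in the manner of the parabolic decompositions of Billey and Postnikov \cite{BP}.

\begin{lemma}\label{lem:cut}
Suppose the upper corner $(a,b)$ lies in no square, and form $v^-\in\fkS_b$ and $v^+\in\fkS_{n-a}$.
\begin{enumerate}[(a)]
\item The points of $v$ with position greater than $a$ and value at most $b$ are decreasing.
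\item The corners of $v$ with coordinates other than $(a,b)$ are those of $v^-$, together with those of $v^+$ translated by $(a,a)$. The corners of $v^-$ have first coordinate at most $a$, and those of $v^+$ have second coordinate at least $b-a$.
\item The squares of $v$ are those of $v^-$ followed by those of $v^+$, with the same interiors. A square of $v^-$ and a square of $v^+$ share no corner and no interior point.
\end{enumerate}
\end{lemma}

\subsection{Ribbons}

Call a tame permutation a \textbf{ribbon} if it has a corner and every corner lies in a square. The next lemma also applies to $L$-steps, by inversion.

\begin{lemma}\label{lem:ribbon}
Let $v$ be a ribbon, and number its squares $1,\dots,k$ in increasing order. Then $t\to t+1$ is a step for every $t<k$, and the following hold.
\begin{enumerate}[(a)]
\item If a run of $U$-steps starts at $(i,j)$, then every point to the left of $U_i$ is below $L_j$. Moreover, $L_j$ and $L_{j+1}$ are consecutive both in position and in value.
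\item If $t-1\to t\to t+1$ are $U$-steps, then $b_t=b_{t-1}+1$ and $a_{t+1}=a_t+1$. If their run has at least three steps, then also $b_t-a_t=2$.
\item Let $s\to t$ be a $U$-step. If it is preceded by an $L$-step, then $b_t=b_s+1$ and $a_t\ge a_s+2$. If it is followed by an $L$-step, then $a_t=a_s+1$ and $b_t\ge b_s+2$.
\item If $k=2$ and $1\to2$ is a $U$-step, then $a_2=a_1+1$ or $b_2=b_1+1$.
\item If $k=1$, then $\min(a_1,c_1)=1$, $\max(b_1,d_1)=n-1$ and $|M_1|=b_1+d_1-a_1-c_1-n$.
\end{enumerate}
\end{lemma}

\begin{definition}
A \textbf{marking} of $v$ chooses one end of each step as its \textbf{owner}, subject to the following rule. A $U$-step $s\to t$ may be owned by $s$ if $b_t=b_s+1$. It may be owned by $t$ if it is the last step of its run and $a_t=a_s+1$. For $L$-steps, replace $a,b$ by $c,d$.
\end{definition}

Every ribbon has a marking, by parts (b), (c) and (d) of Lemma \ref{lem:ribbon}. By Lemma \ref{lem:cut}, inversion and induction, so does every tame permutation.

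\subsection{Proofs of Lemmas in Section 3}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Label the square $(i,j)$ by the size of $\{U_1,\dots,U_i\}\cup\{L_1,\dots,L_j\}$. None of the four points of a square is both a left-to-right maximum and a right-to-left minimum. Hence the labels lie between $2$ and $n-2$, they increase strictly along the chain of squares, and two of them differ by one exactly when the squares form a step.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Let the corner be $(U_i,U_{i+1})$. The set $R$ of points in (a) consists of those dominated by both $U_i$ and $U_{i+1}$, and $|R|=b-a$. If $R$ contained two right-to-left minima, it would contain two consecutive ones, giving a square. So if $R$ is nonempty, it contains exactly one $L_j$, and its other points all dominate $L_j$. An increasing pair $X,X'$ in $R$ would then give the $4231$ pattern $U_iXX'L_j$. This proves (a).

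The left-to-right maxima of $v^-$ are $U_1,\dots,U_i$, and those of $v^+$ are the remaining ones. The right-to-left minima of $v^-$ are those of $v$ with value at most $b$, and all but possibly the last have position at most $a$. The right-to-left minima of $v^+$ are those of $v$ with position greater than $a$, and all but possibly the first have value greater than $b$. If $a<b$, these two lists share one point, so no lower corner is lost. If $a=b$, the lost lower corner has coordinates $(a,a)$. This proves (b).

A square $(i',j')$ and its interior use only values at most $b$ if $i'<i$, and only positions greater than $a$ if $i'>i$. In the first case, (b) shows that $L_{j'}$ and the interior lie in the first $a$ positions. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ribbon}]
Every corner is used, so the first square is $(1,1)$, and the square after $(i,j)$ is $(i+1,j)$, $(i,j+1)$ or $(i+1,j+1)$. In the last case neither $(i+1,j)$ nor $(i,j+1)$ is a square. Then $L_j$ is left of $U_{i+2}$ and $U_i$ is below $L_{j+2}$, so $U_iU_{i+1}L_jU_{i+2}L_{j+1}L_{j+2}$ is a $351624$. Hence consecutive squares form steps.

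(a) The first claim is vacuous if $i=1$. If $i>1$, then $(i,j-1)$ is a square, while $(i-1,j)$ and $(i+1,j-1)$ are not. So $U_{i-1}$ is below $L_{j+1}$, and $L_{j-1}$ is left of $U_{i+2}$. If $U_{i-1}$ were above $L_j$, then $U_{i-1}U_iL_{j-1}U_{i+2}L_jL_{j+1}$ would be a $351624$. This proves the first claim.

A point $X$ with value between those of $L_j$ and $L_{j+1}$ therefore lies to the right of $U_i$, and it lies to the left of $L_j$. Then either $U_iXU_{i+2}L_jL_{j+1}$ is a $42513$, or $U_iU_{i+1}U_{i+2}XL_jL_{j+1}$ is a $456213$. So the values are consecutive. For the positions, apply this to $v^*$.

(b) Let $t=(i,j)$. Since the squares form a chain, $(i,j\pm1)$ are not squares. So $L_j$ and $L_{j+1}$ are the only right-to-left minima among the $b_t-a_t$ points dominated by both $U_i$ and $U_{i+1}$. Any other such point dominates one of $L_j,L_{j+1}$, and hence both, by (a).

Suppose $X$ has value between those of $U_{i-1}$ and $U_i$. It lies to the right of $U_i$. If it is left of $U_{i+2}$, then $U_{i-1}U_iXU_{i+2}L_jL_{j+1}$ is a $354612$. Otherwise $U_{i-1}U_iU_{i+1}U_{i+2}XL_jL_{j+1}$ is a $3567412$. Thus $b_t=b_{t-1}+1$, and passing to $v^*$ gives $a_{t+1}=a_t+1$.

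If the run has at least three steps, it involves five consecutive maxima $U_{p-2},\dots,U_{p+2}$ with $p\in\{i,i+1\}$. By what we just proved, the first three have consecutive values and the last three have consecutive positions. A third point dominated by $U_i$ and $U_{i+1}$ would thus be dominated by all five. With $L_j$ and $L_{j+1}$, this would give a $45678312$.

(c) Let $s=(i,j)$, and suppose $(i,j-1)$ is a square. By (a) for $v^{-1}$, the values of $U_i$ and $U_{i+1}$ are consecutive, so $b_t=b_s+1$. Since $(i+1,j-1)$ is not a square, $L_{j-1}$ lies between $U_{i+1}$ and $U_{i+2}$ in position, so $a_t\ge a_s+2$. For the second statement, pass to $v^*$.

(d) By (a), $v$ ends in $1,2$. Suppose $X$ lies between $U_2$ and $U_3$ in position, and $X'$ lies between $U_1$ and $U_2$ in value. If $X$ is above $U_1$, or $X'$ is left of $U_3$, then that point forms a $354612$ with $U_1,U_2,U_3,L_1,L_2$. Otherwise $U_2XX'L_1$ is a $4231$.

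(e) Drop the subscripts. Then $U_1=(1,b)$, $U_2=(a+1,n)$, $L_1=(d,1)$ and $L_2=(n,c+1)$. A point with position at most $a$ and value at most $c$ would give a $42513$. A point with position greater than $d$ and value greater than $b$ would give a $35142$. Counting the points of value at most $b$ now yields $b=a+c+(n-d)+|M|$. If $a,c\ge2$, then the points of position $2$ and of value $2$ complete the square to a $546213$. So $\min(a,c)=1$, and passing to $v^*$ gives $\max(b,d)=n-1$.
\end{proof}

\section{Kazhdan-Lusztig Immanants as Sums of \%-Immanants}

\subsection{A Formula for the Coefficients}

Let $v$ be tame, and fix a marking. For squares $s<t$ that share a corner, put
\[\gamma(s,t)=\begin{cases}\br{a_t}{b_s}&\text{if they share their lower corner,}\\ \br{d_s}{c_t}&\text{if they share their upper corner.}\end{cases}\]
For an independent set $S$ of $G(v)$, define
\[h(S)=|S|+\Bigl|\bigcup_{t\in S}M_t\Bigr|,\qquad z_S=\prod_{t\in S}\br{a_t}{c_t}\br{d_t}{b_t}\cdot\prod_{(s,t)}\gamma(s,t).\]
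The last product runs over two kinds of pairs: the steps $s\to t$ whose owner lies in $S$, and the consecutive members $s<t$ of $S$ that share a corner. Finally, let
\[D_v=\chi_v\sum_Sq^{h(S)}z_S,\]
summed over all independent sets of $G(v)$, including the empty set.

\begin{thm}\label{thm:formula}
If $v$ is tame, then for every marking and every $u$ we have $P_{u,v}(q)=D_v(u)$.
\end{thm}

\begin{cor}\label{cor:sum}
If $v=w_0w$ is tame, then $\sgn(w)\imm_w$ is a sum of \%-immanants, one for each independent set of $G(v)$. Every expression of $\sgn(w)\imm_w$ as a sum of nonzero \%-immanants has this number of terms.
\end{cor}

\begin{proof}
By Theorem \ref{thm:hull}, each $\chi_vz_S$ is a product of functions $\br ij$. Set $q=1$ and use \eqref{eq:imm} and \eqref{eq:percent}. Next, $x_{w_0}$ has coefficient $\sgn(w_0)$ in every nonzero \%-immanant \cite[Lemma 3.2]{LRSW}. So any such sum has $P_{e,v}(1)$ terms, and $z_S(e)=1$ for every $S$.
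\end{proof}

If $w$ avoids $321$, then $v$ has at most two left-to-right maxima and two right-to-left minima, and so at most one square. This explains the two summands in \cite{LRSW}.

\begin{example}
Let $w=32154$, so that $v=34512$. There are two squares, joined by a $U$-step. If the second one owns the step, then
\[C_v=\br13\br24\br41\bigl(1+q\br11\br43+q\br21\br44\br23\bigr),\]
and therefore
\[\imm_{32154}=\imm^\%_{(5,5,5,5,4)/(2,1)}+\imm^\%_{(5,5,5,5,2)/(4,1)}+\imm^\%_{(5,5,4,4,1)/(2,2)}.\]
\end{example}

\subsection{Proof of Theorem \ref{thm:formula}}

We induct on $n$. The constant term of $D_v$ is $\chi_v$, so by Lemma \ref{lem:unique} it is enough to prove two statements:
\begin{enumerate}[(D1)]
\item $D_v$ is self-dual of codimension $\co(v)$;
\item $2\deg D_v(u)<\co(u)-\co(v)$ whenever $D_v(u)$ has positive degree.
\end{enumerate}
The definition of $D_v$ is compatible with inversion, so we may replace $v$ by $v^{-1}$. If $v$ has no corners, then $v(1)=n$ and $v(n)=1$. Avoidance of $4231$ then forces $v=w_0$, and $D_v=1=C_v$.

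\medskip\noindent\textbf{A corner in no square.} We may assume it is an upper corner $(a,b)$. By Lemma \ref{lem:cut} and induction,
\[D_v(u)=\br ab(u)\,P_{u^-,v^-}P_{u^+,v^+},\]
and Lemma \ref{lem:glue}(a) applies to this product. Let $u([a])\subset[b]$, and consider the points of $u$ with position greater than $a$ and value at most $b$. If they are decreasing, then
\[\co(u)=\co(u^-)+\co(u^+)+a(n-b).\]
This applies to $u=v$, which gives (D1). For general $u$, sorting these points into decreasing order does not change $D_v(u)$ and does not increase $\co(u)$. So (D2) follows from the degree bounds for $v^-$ and $v^+$.

\medskip\noindent\textbf{Ribbons.} From now on $v$ is a ribbon with squares $1,\dots,k$. Write $a,b,c,d$ for the coordinates of square $k$, and put $m=b-a$ and $\eps=\br{n-1}b$. After inverting, we may assume that $d=n-1$ if $k=1$, and that the last step is a $U$-step if $k\ge2$. In the second case $d=n-1$ as well, by Lemma \ref{lem:ribbon}(a), and we let $l,\dots,k$ be the squares of the last run.

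\begin{lemma}\label{lem:peel}
\begin{enumerate}[(a)]
\item We have $\co(v)=\co(v^-)+a(n-b)$. In passing from $v$ to $v^-$, the upper corner $(a,b)$ is lost and the lower corner $(n-1,c)$ becomes $(b-1,c)$. All other corners are unchanged and have first coordinate at most $a$. The squares of $v^-$ are $1,\dots,k-1$, with the same interiors.
\item Let $k\ge2$. Then $v^-$ is a ribbon ending in $c,c+1$, and exchanging these two entries gives a tame permutation $\hat v$ with $\co(\hat v)=\co(v^-)-1$. Its corners are those of $v^-$ other than $(b-1,c)$. Its squares are $1,\dots,l-1$, with the same interiors. The marking of $v$ restricts to markings of $v^-$ and $\hat v$.
\end{enumerate}
\end{lemma}

By induction $C_{v^-}=D_{v^-}$, and this function involves the second flag only through $F_1,\dots,F_a$ and the hyperplane $V$. By Lemma \ref{lem:glue}(b),
\begin{equation}\label{eq:B}
B=\br ab\sum_{F_a\subset V\subset F_{n-1}}C_{v^-}(V)
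\end{equation}
is self-dual of codimension $\co(v)$. Both $B$ and $D_v$ vanish unless $u([a])\subset[b]$, so we consider only such $u$. Counting the non-inversions that involve a value greater than $b$ gives
\begin{equation}\label{eq:co}
\co(u)-\co(v)\ge\co(u^-)-\co(v^-)+m\,\eps(u).
\end{equation}
If $\eps(u)=0$, then the only term of \eqref{eq:B} is $V=E_b\cap F_{n-1}$, so $B(u)=P_{u^-,v^-}$. We will see that $D_v(u)=B(u)$ for these $u$, and then \eqref{eq:co} gives (D2) for them.

\medskip\noindent\textbf{One square.} Let $k=1$. Then $(b-1,c)$ is the only corner of $v^-$, so $C_{v^-}=\br{b-1}c$ and $\co(v^-)=c$. By Lemma \ref{lem:ribbon}(e), we have $h:=h(\{1\})=m-c$ and $\dim(F_a\cap E_c)=\br ac$. Where $\eps=0$, we get $B=\chi_v=D_v$. Where $\eps=1$, $B$ counts the hyperplanes of $E_b$ containing $F_a+E_c$, so $B=(h)_q+q^h\br ac$. Therefore
\[D_v=B-(q+\dots+q^{h-1})\br ab\eps.\]
The function $\br ab\eps$ is self-dual of codimension $a(n-b)+m=\co(v)+h$, so (D1) holds. If $D_v(u)$ has positive degree, then $\eps(u)=\br ac(u)=1$. Since $\min(a,c)=1$, this forces $\co(u^-)\ge b-\max(a,c)=h+1$. Now \eqref{eq:co} gives $\co(u)-\co(v)\ge2h+1$, which is (D2).

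\medskip\noindent\textbf{Several squares.} Let $k\ge2$, and put $r=b-b_{k-1}-1$ and $\delta=\gamma(k-1,k)$. There are two cases.

\textbf{Case 1:} the last step is owned by $k-1$. Then $r=0$.

\textbf{Case 2:} the last step is owned by $k$. Then $a_{k-1}=a-1$. If $k=2$, the identity $\br ij(u^*)=\br{n-j}{n-i}(u)$ turns the claim for $v$ into Case 1 for $v^*$. So we may assume $k\ge3$, and then $l\le k-2$ by Lemma \ref{lem:ribbon}(c).

In both cases $a\le b_{k-1}$, so $\delta$ is the condition $F_a\subset E_{b_{k-1}}$.

Group the terms of $C_{v^-}=D_{v^-}$ by the largest member of $S$. The only factors involving $V$ are the conditions $E_c\subset V$ and $E_{b_t}\subset V$ for $t\in S$ with $t\ge l$. Hence
\begin{equation}\label{eq:Y}
C_{v^-}=Y_0\br{b-1}c+\sum_{t=l}^{k-1}Y_t\br{b-1}{b_t}.
\end{equation}
Here $Y_t$ is the sum of the terms with $\max S=t$, and $Y_0$ is the sum of the terms with $S\subset[l-1]$, in each case with the factors involving $V$ omitted. These are functions on $\fkS_b$ that involve the second flag only through $F_1,\dots,F_a$, and each has $\chi_{\hat v}$ as a factor. By induction, $Y_0=D_{\hat v}=C_{\hat v}$. Define
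\begin{equation}\label{eq:A}
A=q^{m-1}\br acY_0+q^{r+1}\sum_{t=l}^{k-2}\gamma(t,k)Y_t.
\end{equation}

\begin{lemma}\label{lem:expand}
Let $(\delta_1,\delta_2)$ be $(\delta,1)$ in Case 1 and $(1,\delta)$ in Case 2. Grouping the terms of $D_v$ in the same way gives
\[D_v=\br ab\Bigl(Y_0\br{n-1}c+\sum_{t=l}^{k-2}Y_t\br{n-1}{b_t}+\delta_1Y_{k-1}\br{n-1}{b_{k-1}}+\delta_2\,\eps A\Bigr).\]
\end{lemma}

If $l\le k-2$, then the step $k-2\to k-1$ is owned by $k-2$, so $v^-$ is itself in Case 1. We use primes for the objects built from $v^-$ in place of $v$. Thus $a'=a-1$, $b'=b_{k-1}$, $m'=m-r$ and $r'=0$. Lemma \ref{lem:expand} for $v^-$ says that
\begin{equation}\label{eq:prime}
\begin{gathered}
Y_t=\br{a'}{b'}Y'_t\quad(t=0\text{ or }l\le t\le k-3),\qquad Y_{k-2}=\br{a'}{b'}\delta'Y'_{k-2},\\
Y_{k-1}=\br{a'}{b'}A'=q^{m-r-1}\br{a-1}cY_0+q\sum_{t=l}^{k-3}\gamma(t,k-1)Y_t.
\end{gathered}
\end{equation}

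\begin{lemma}\label{lem:count}
We have
\[\sum_{V\supset F_a}C_{v^-}(V)=(m-1)_qY_0+(r+1)_q\sum_{t=l}^{k-2}Y_t+(r+\delta)_qY_{k-1}+A.\]
If $l\le k-2$, then $A=q^rY_{k-1}$ wherever $\delta=0$.
\end{lemma}

\begin{lemma}\label{lem:degree}
Let $u\le v$ with $\eps(u)=1$. Let $y\in\fkS_b$ begin with $u(1),\dots,u(a)$ and then decrease, and put $N=\co(y)-\co(\hat v)$. Then $2\deg D_v(u)\le N+m-2$.
\end{lemma}

We now compare $B$ with $D_v$. Where $\eps=0$, put $V=E_b\cap F_{n-1}$ in \eqref{eq:Y}. Lemma \ref{lem:expand} gives $B=D_v$, because in Case 1 the condition $E_{b_{k-1}}\subset V$ forces $E_{b_{k-1}}=V\supset F_a$, and so $\delta=1$. Where $\eps=1$, the value of $B$ is given by Lemma \ref{lem:count}. Subtract, using the last assertion of that lemma when $\delta=0$ in Case 2. In both cases we find
\begin{equation}\label{eq:diff}
B-D_v=\br ab\eps\bigl((q+\dots+q^{m-2})Y_0+(q+\dots+q^r)Y\bigr),\qquad Y=\sum_{t=l}^{k-1}Y_t.
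\end{equation}

By Lemma \ref{lem:glue}(a), $\br ab\eps Y_0$ is self-dual of codimension $\co(v)+m-1$. So the first term of \eqref{eq:diff} is self-dual of codimension $\co(v)$. The second term vanishes in Case 1. In Case 2, equation \eqref{eq:prime} and Lemma \ref{lem:count} for $v^-$ give
\[Y=\br{a'}{b'}\Bigl(\sum_{V\supset F_{a'}}C_{(v^-)^-}(V)-(m'-1)_qY_0'\Bigr),\]
where $V$ now ranges over hyperplanes of $E_{b'}$. Both terms in the parentheses are self-dual of codimension $\co((v^-)^-)-m'+1$, the first by Lemma \ref{lem:glue}(b). Two applications of Lemma \ref{lem:glue}(a) show that $\br ab\eps Y$ is self-dual of codimension $\co(v)-m'+1+m=\co(v)+r+1$. So the second term of \eqref{eq:diff} is also self-dual of codimension $\co(v)$. This proves (D1).

Finally, let $u\le v$ with $\eps(u)=1$. Since $\co(u^-)\ge\co(y)$, inequality \eqref{eq:co} gives $\co(u)-\co(v)\ge N+m-1$. So Lemma \ref{lem:degree} gives (D2), and the theorem is proved. \qed

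\subsection{Proofs of Lemmas in Section 4}

\begin{proof}[Proof of Lemma \ref{lem:peel}]
(a) Square $k$ is the only square containing the last upper corner. So every lower corner but the last has first coordinate at most $a$, as does every upper corner. By Theorem \ref{thm:hull}, $[e,v]$ is stable under permuting the positions $a+1,\dots,n-1$, and hence $v$ decreases on them. Since $v(n)=c+1<b$, the values greater than $b$ come directly after position $a$, in decreasing order. This gives the formula for $\co(v)$. Deleting these values removes the last left-to-right maximum and no right-to-left minimum. It also removes no point of $M_1,\dots,M_{k-1}$. The remaining claims follow.

(b) By (a) and Lemma \ref{lem:ribbon}(a), $v^-$ is a ribbon ending in $c,c+1$. An occurrence in $\hat v$ of a pattern from \eqref{eq:list} must use both exchanged entries, since $v^-$ is tame. The pattern then ends in $j+1,j$ for some $j$, so it is $456132$ or $465132$. But then $v^-$ contains $456123$ or $465123$. So $\hat v$ is tame.

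The exchange replaces the last two right-to-left minima by the single point $(b,c)$, which gives the corners and squares of $\hat v$. A step that is last in its run remains so after restriction. The only changed coordinate is $d$, which could matter only for an $L$-step $l-1\to l$ owned by $l-1$. By Lemma \ref{lem:ribbon}(c) for $v^{-1}$, that step is owned by $l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
The terms with $k\notin S$ are read off from \eqref{eq:Y}. The only new factors are $\br ab$ and, in Case 1 when $k-1\in S$, the factor $\delta$.

The other independent sets are $S\cup\{k\}$ with $S\subset[k-2]$. Adjoining $k$ multiplies $z_S$ by $\delta_2\,\eps\br ac$, and also by $\gamma(t,k)$ if $t=\max S\ge l$. The factor $\eps$ implies all other conditions on $F_{n-1}$.

We claim that $\br ac$ is redundant when $t\ge l$. If $l=1$, then $c=1$. If $l>1$, then the values below $c$ and the two upper points of square $l$ all lie in the first $d_{l-1}$ positions of $v$, so $c\le d_{l-1}\le a_{l+1}$. In either case,
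\begin{equation}\label{eq:c}
\br{a_s}c\text{ is the condition }E_c\subset F_{a_s}\qquad(l<s\le k).
\end{equation}
If $t>l$ or $t=l=1$, the factor $\br{a_t}c$ of $z_S$ therefore implies $\br ac$. If $t=l>1$, then $l$ owns the $L$-step $l-1\to l$. So $z_S$ has the factor $\br{d_{l-1}}c$, which again implies $\br ac$.

It remains to find $h(S\cup\{k\})-h(S)$. We have $|M_k|=m-2$. For $s<l$, the set $M_s$ lies in the first $a$ positions and so misses $M_k$. Thus the difference is $m-1$ if $S\subset[l-1]$. Now let $l\le s\le k-2$. By Lemma \ref{lem:ribbon}(b), the values $b_s,\dots,b_{k-1}$ of left-to-right maxima are consecutive, and $v(a)=b$. So $M_k\setminus M_s$ consists of the $r$ points with values strictly between $b_{k-1}$ and $b$. Thus the difference is $r+1$ if $\max S\ge l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We may assume $\chi_{\hat v}=1$. Let $\rho_j=b-\dim(F_a+E_j)$, so that $(\rho_j)_q$ hyperplanes of $E_b$ contain $F_a+E_j$. By \eqref{eq:Y}, the first assertion follows from
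\[\rho_c=m-1+\br ac,\qquad\rho_{b_{k-1}}=r+\delta,\qquad\rho_{b_t}=r+1+\gamma(t,k)\quad(l\le t\le k-2,\ Y_t\ne0).\]

For the first equality, note that $E_{c-1}\subset F_a$: either $c=1$, or $\hat v$ has the lower corner $(d_{l-1},c-1)$. Now use \eqref{eq:c}. The second holds in Case 1 because $E_{b_{k-1}}$ is a hyperplane of $E_b$, and in Case 2 because $F_{a-1}\subset E_{b_{k-1}}$.

For the third, $t$ owns the step $t\to t+1$, and $b_t=b_{t+1}-1>a_{t+1}$. So $Y_t\neq0$ gives $F_{a_{t+1}}\subset E_{b_t}$. We now apply Lemma \ref{lem:ribbon}(b).
\begin{itemize}
\item If $t=k-2$, then $a_{t+1}=a-1$ and $b-b_t=r+2$, and $\gamma(t,k)$ is the condition $F_a\subset E_{b_t}$. Hence $\dim(F_a+E_{b_t})=b_t+1-\gamma(t,k)$.
\item If $t\le k-3$, then $b_t=a_{t+1}+1\le a-1$ and $m=r+2$. Here $\gamma(t,k)$ and $\gamma(t,k-1)$ are the conditions $E_{b_t}\subset F_a$ and $E_{b_t}\subset F_{a-1}$. Hence $\dim(F_a+E_{b_t})=a+1-\gamma(t,k)$.
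\end{itemize}
Each gives the stated value of $\rho_{b_t}$.

Finally, let $l\le k-2$ and $\delta=0$. Then $F_a\cap E_{b_{k-1}}=F_{a-1}$. It follows that $\br ac=\br{a-1}c$, that $\gamma(t,k)=\gamma(t,k-1)$ for $t\le k-3$, and that $\gamma(k-2,k)=0$. Comparing \eqref{eq:A} with \eqref{eq:prime} gives $A=q^rY_{k-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
Put $K=N+m-2$. By Lemma \ref{lem:expand},
\[D_v(u)=Y_0+\sum_{t=l}^{k-2}Y_t+\delta_1Y_{k-1}+\delta_2A,\]
with all functions evaluated at $y$. All coefficients are nonnegative. Since $y\le\hat v$ and $Y_0=P_{y,\hat v}$, we have $2\deg Y_0\le N\le K$. We bound the other terms by induction on $k-l$.

Suppose $l=k-1$. Then we are in Case 1, and the other terms are $\delta Y_{k-1}$ and $q^{m-1}\br acY_0$. If $\delta=1$, then $y(a+1)=b$. Moving this entry to the end gives a permutation $y_1$ with $\co(y_1)-\co(v^-)=K$. By \eqref{eq:Y}, $P_{y_1,v^-}=Y_0+Y_{k-1}$, so $2\deg Y_{k-1}\le K$.

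Next suppose $\br ac=1$. By Lemma \ref{lem:ribbon}(a), each corner of $\hat v$ has second coordinate less than $c$ or equal to $b-1$. So $Y_0=D_{\hat v}$ is unchanged when we sort the values $c,\dots,b-1$ of $y$ into decreasing order. Call the result $y_2$. The last $m$ entries of $y$ all exceed $c$, and $m-\delta$ of them are less than $b$. Hence $\co(y_2)-\co(\hat v)\le N-m+\delta$. If $\delta=1$, then $y_2\ne\hat v$, since $b$ lies in the first $a$ positions of $\hat v$. So $2\deg Y_0\le N-m$ for either value of $\delta$, and $2\deg(q^{m-1}Y_0)\le K$.

Now suppose $l\le k-2$. Apply the lemma for $v^-$ to a permutation in $\fkS_b$ that begins with $u(1),\dots,u(a-1)$ and ends with $b$. With $K'=N'+m'-2$, this gives $2\deg Y_t\le K'$ for $l\le t\le k-1$. We also have $2\deg Y_0\le N'$, by \eqref{eq:prime}. Call a value in $[b]$ unused if it is not among $u(1),\dots,u(a-1)$, and let $\nu$ be the number of unused values greater than $u(a)$. Then
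\[\co(y)=\co(y')+a'(b-b')+\nu,\qquad\co(\hat v)=\co(\hat v')+a'(b-b').\]
So $N=N'+\nu$ and $K=K'+\nu+r\ge K'$.

Only the summands of $A$ remain, and we may assume $\delta_2=1$. Then $\nu\ge r$, since either $r=0$ or $u([a])\subset[b_{k-1}]$. So $K\ge K'+2r$. This handles each summand of \eqref{eq:A} that equals $q^r$ times the corresponding summand of $Y_{k-1}$ in \eqref{eq:prime}. Any other nonzero summand is of one of three kinds.
\begin{itemize}
\item It is $q^{m-1}Y_0$, with $[c]\subset u([a])$ but $[c]\not\subset u([a-1])$. Then $u(a)$ is the smallest unused value. So $\nu=m$ and $K=N'+2(m-1)$.
\item It is $q^{r+1}Y_t$ for some $t\le k-3$, with $[b_t]\subset u([a])$ but $[b_t]\not\subset u([a-1])$. Again $\nu=m$, and here $m=r+2$. So $K=K'+2(r+1)$.
\item It is $q^{r+1}Y_{k-2}$, with $u([a])\subset[b_{k-2}]$. Then $\nu\ge b-b_{k-2}=r+2$. So $K\ge K'+2(r+1)$.
\end{itemize}
In each case twice the degree is at most $K$.
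\end{proof}

\section{Kazhdan-Lusztig Immanants as Linear Combinations of \%-Immanants}

\subsection{Passing to Patterns}

Write $u\lhd u'$ if $u'$ is obtained from $u$ by exchanging the two middle entries of an occurrence of $4231$. In particular $u<u'$. Call $v$ \textbf{flat} if $P_{u,v}(1)=P_{u',v}(1)$ whenever $u\lhd u'$. Flatness is preserved by $v\mapsto v^{-1}$ and $v\mapsto v^*$.

If $u\lhd u'$, then $w_0u$ and $w_0u'$ lie in the same skew shapes. Indeed, a skew shape that contains the two outer points of a $1324$ or $1234$ pattern contains the rectangle they span. So if $\imm_w$ is a linear combination of \%-immanants, then $w_0w$ is flat. This is one direction of \cite[Theorem 3.1]{LRSW}.

\begin{prop}\label{prop:closed}
Every pattern contained in a flat permutation is flat.
\end{prop}

\begin{proof}
Let $v$ be flat, and write the pattern as $\phi(v)\in\fkS_p$, as in (K3). A pair related by $\lhd$ in $\fkS_p$ lifts to a pair $u\lhd u'$ in $\fkS_n$ that agrees with $v$ outside the chosen positions. Then
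\[0=P_{u,v}(1)-P_{u',v}(1)=\sum_y\alpha_y\bigl(P_{\phi(u),y}(1)-P_{\phi(u'),y}(1)\bigr).\]
Every summand is nonnegative by (K1), so every summand is zero. Take $y=\phi(v)$.
\end{proof}

\subsection{The Nineteen Patterns}

\begin{prop}\label{prop:bad}
No permutation in the list \eqref{eq:list} is flat.
\end{prop}

\begin{proof}
It is enough to treat one permutation from each orbit. We verify the following table, in which $u\lhd u'$.
\[
\begin{array}{c|c|c|c|c}
v&u&u'&P_{u,v}&P_{u',v}\\\hline
4231&4231&4321&\ne0&0\\
35142&15342&15432&\ne0&0\\
351624&153426&154326&\ne0&0\\\hline
456123&423156&432156&\ne1&1\\
456213&423156&432156&\ne1&1\\
546213&423156&432156&\ne1&1\\\hline
354612&153426&154326&1+2q&1+q\\
4563712&1463527&1465327&1+q+q^2&1+q\\
45678312&14637528&14657328&1+3q^2+q^3&1+3q^2
\end{array}
\]
By (K1), the two polynomials in each row take different values at $q=1$.

\textbf{Rows 1--3.} Here $u\le v$ and $u'\not\le v$. The permutations $u'$ are those used in \cite{Sj}.

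\textbf{Rows 4--6.} By Theorem \ref{thm:hull}, $y\le546213$ means that $y(1),y(2)\le5$ and $y(6)\ge3$. For $456213$ we also require $y(1)\le4$, and for $456123$ we require $y(5)\ge2$ in addition. The transpositions $\tau$ with $u'<u'\tau\le456123$ are $(2,5)$, $(3,5)$ and $(5,6)$. For $u$ we have these three, together with $(2,3)$ and $(3,6)$. Passing to $456213$ adds $(4,5)$ to both lists, and passing on to $546213$ adds $(1,5)$ to both. The three $v$ have lengths $9,10,11$, while $\ell(u)=5$ and $\ell(u')=6$. Now apply (K2).

\textbf{Rows 7--9.} Theorem \ref{thm:hull} applies to these $v$. Let $b=n-1$, and let $a=3,4,4$ respectively, so that $v(a+1)=n$. The permutations $v^-=35412$, $456312$ and $4567312$ are tame, and $\co(v)=\co(v^-)+a$. Define $B$ by \eqref{eq:B}. Put $f=B$ in rows 7 and 8. In row 9, put $f=B-qC_{45673218}$, and note that $C_{45673218}=\chi_v\br77$ has codimension $\co(v)+2$.

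In each row, $f$ is self-dual of codimension $\co(v)$ and supported on $[e,v]$. If $y\le v$ and $y(n)\ne n$, then $f(y)=P_{y^-,v^-}$ and $\ell(v)-\ell(y)\ge\ell(v^-)-\ell(y^-)$. So $f(v)=1$, and the degree bound of Lemma \ref{lem:unique} holds at such $y<v$.

Now let $y\le v$ with $y(n)=n$, and put $\rho_j=n-1-|y([a])\cup[j]|$. Apply Theorem \ref{thm:formula} to $v^-$, with each step owned by its first square, and sum over $V$. In the three rows, $f(y)$ equals respectively
\begin{align*}
&1+q\br31+q\br11(\rho_3)_q,\\
&1+q\br41+q^2\br11\br24(\rho_4)_q+q^2\br21(\rho_5)_q,\\
&1+q^2\br41+q^2\br11\br24(\rho_4)_q+q^2\br21\br35(\rho_5)_q+\bigl(q^2\br31+q^3\br11\br34\bigr)(\rho_6)_q.
\end{align*}
At $u$ and $u'$, these are the polynomials in the table. It remains to check the degree bound for $y\ge u$. The functions $\br ij$ and $\rho_j$ weakly decrease along Bruhat order, so $\deg f(y)\le1,2,3$ respectively. The lengths of $v$ are $9,13,17$.

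If $f(y)\ne1$, then $1\in y([a])$. Once the position of $1$ is fixed, the longest such $y$ is found by filling the other positions from left to right with the largest allowed value. The greatest lengths obtained are $6,10,12$, attained at $351426$, $4561327$ and $45617328$. So $\ell(v)-\ell(y)\ge3,3,5$, which settles degrees up to $1,1,2$.

In row 8 we have $\rho_5=0$ for $y\ge u$. Degree $2$ then forces $y(1)=1$ and $y(2)\le4$. So $y\le1465327$ and $\ell(v)-\ell(y)\ge5$.

In row 9 we have $\br34=\br35=0$ and $\rho_6\le1$ for $y\ge u$. Degree $3$ then forces $y(1)=1$, $y(2)\le4$ and $\rho_4=2$. The first two conditions give $y\le14675328$. This permutation has length $11$ and $\rho_4=1$, so $\ell(y)\le10$ and $\ell(v)-\ell(y)\ge7$.

Lemma \ref{lem:unique} now gives the last three rows.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $v=w_0w$. The implication $2\Rightarrow1$ is immediate.

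$1\Rightarrow3$. Statement 1 makes $v$ flat. By Propositions \ref{prop:closed} and \ref{prop:bad}, $v$ contains no pattern from \eqref{eq:list}.

$3\Rightarrow2$. By Corollary \ref{cor:sum}, $\sgn(w)\imm_w$ is a sum of \%-immanants indexed by the independent sets of $G(v)$. If $n\le3$, there are no squares, so there is one summand. If $n\ge4$, Lemma \ref{lem:path} bounds the number of summands by the number of independent sets of a path on $n-3$ vertices, which is $\Phi_{n-1}$.

For sharpness, let $n\ge4$ and $v=34\cdots n12$. This permutation is tame, and $G(v)$ is the path on $n-3$ vertices. By Corollary \ref{cor:sum}, every expression of $\sgn(w)\imm_w$ as a sum of nonzero \%-immanants has exactly $\Phi_{n-1}$ terms. \qed

\end{document}
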